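\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\art}{art}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Canonical models of CM K3 surfaces]{A short construction of canonical models of K3 surfaces with complex multiplication}
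\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X/\C$ be a K3 surface with complex multiplication by a CM field $E$. When $X$ has big discriminant and its order of Hodge endomorphisms is maximal, Valloni proved that $X$ has a canonical model over an explicit Abelian extension $K/E$. We give a short proof, which works for every order. We show that the automorphisms of the $E$-scheme $X$ fixing every class in $\NS(X)$ form a copy of $\Aut(\C/K)$. The field $K$, the descent datum, its continuity and the universal property of the model all come from this one statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X/\C$ be a projective K3 surface with transcendental lattice $T(X)$. One says that $X$ has \emph{complex multiplication} (CM) when the algebra $E:=\End_{\Hdg}(T(X)_\Q)$ is a CM field over which $T(X)_\Q$ has dimension one. Such a surface has a model over some number field, by a theorem of Piatetski-Shapiro and Shafarevich, and even over some Abelian extension of $E$, by a theorem of Rizov \cite{Riz}. Valloni \cite{Val23} found an explicit Abelian extension, together with a model over it that is characterised by a universal property. The purpose of this paper is to give a simpler proof of Valloni's theorem. We begin with the notions needed to state it.

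\subsection{K3 surfaces with complex multiplication}
We view $E$ as a subfield of $\C$ through its action on the line of holomorphic $2$-forms. The surface is called \emph{principal} when the order $\Oo_X:=\End_{\Hdg}(T(X))$ equals the ring of integers $\Oo_E$. Let $T(X)^\vee\subset T(X)_\Q$ be the dual lattice and let $\mu(E)$ be the group of roots of unity of $E$. The following terminology is that of \cite{Val23}.

\begin{defi}
The \emph{discriminant ideal} of $X$ is
$$\D_X:=\{e\in E \colon e\,T(X)^\vee\subset T(X)\}\subset\Oo_X,$$
and $X$ has \emph{big discriminant} if $\mu(E)\cap(1+\D_X)=\{1\}$. A model of $X$ over a field $L\subset\C$ has \emph{CM over $L$} if every element of $E$, viewed as a cohomology class on $X\times X$, is invariant under $\Aut(\C/L)$.
\end{defi}

Each non-zero ideal $I\subset\Oo_X$ determines a finite Abelian extension $F_I(E)$ of $E$, whose definition is given in Section \ref{class fields}.

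\subsection{Our results}
For principal $X$, the next statement is the main theorem of Valloni's paper \cite[Theorem 1.2]{Val23}. Our proof makes no use of principality, so we do not assume it.

\begin{thm}\label{main}
Suppose that the K3 surface $X/\C$ has CM by $E$ and big discriminant, and put $K:=F_{\D_X}(E)$.
\begin{enumerate}
\item There is a model $X^{\can}$ of $X$ over $K$, with CM over $K$, whose geometric N\'eron--Severi group is a trivial $G_K$-module.
\item Let $Y$ be any model of $X$ over a number field $L$, with CM over $L$, whose geometric N\'eron--Severi group is a trivial $G_L$-module. Then $K\subset L$ and $Y\cong X^{\can}_L$.
\end{enumerate}
In particular, the model in \textup{(1)} is unique up to isomorphism over $K$.
\end{thm}

We prove it together with its version with level structure \cite[Theorem 4.1]{Val23}, which needs no assumption on the discriminant: see Theorem \ref{descent}.

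The idea is to consider the group $\Gamma$ of all automorphisms of the $E$-scheme $X$ that fix every class in $\NS(X)$. Its elements need not be $\C$-linear. We show that $\tau\in\Aut(\C/E)$ has exactly one lift to $\Gamma$ if it fixes $K$, and no lift otherwise. As $\Gamma$ is a group, these lifts form a descent datum. A model $Y/L$ as in (2) also lifts $\Aut(\C/L)$ to $\Gamma$, so $L$ contains $K$ and $Y$ has the same descent datum.

\subsection{Relation to earlier work}
We rely on the same three general theorems as \cite{Val23}: the main theorem of complex multiplication, the global Torelli theorem and Weil descent. Combining them to prove Theorem \ref{main} is Valloni's idea, and Hodge isometries like those in \eqref{phi} already occur in his proof.

That proof builds the descent datum one element at a time. It describes $\D_X$ through the type of $X$, normalises an id\`ele so that a rational isometry becomes integral, and extends this isometry by means of Nikulin's discriminant forms. It then shows that the outcome is independent of the id\`ele, and verifies the cocycle condition by a computation. The universal property comes from a separate study of the fields of definition of isomorphisms. Here the lattice theory is reduced to the identity \eqref{projection}, and the other steps are replaced by a single count, Proposition \ref{lifts}. The count also yields the continuity of the descent datum, which is left implicit in \cite{Val23}, and we need not know in advance that $X$ is defined over $\overline{\Q}$.

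Another route to Theorem \ref{main} is through Taelman's classification of the models of $X$ by their Galois representations \cite[Theorem 1.4]{Tae}. There the descent is carried out by realising the moduli stack of polarised K3 surfaces as an open substack of a Shimura stack over $\Q$, and by analysing the special points of such stacks. We do not use this classification. Finally, the principle that an object without automorphisms descends to its field of moduli is classical and rests on \cite{Wei}. Our way of deducing continuity from rigidity is modelled on Milne's proof of \cite[Corollary 1.2]{Mil99}.

\subsection{Notation and conventions}
\begin{itemize}
\item K3 surfaces are projective. As in \cite{Val23}, fields of definition are subfields of $\C$. For $L\subset\C$ we put $G_L:=\Gal(\overline{L}/L)$, which is a quotient of $\Aut(\C/L)$. Recall that the fixed field of $\Aut(\C/L)$ is $L$.
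\item We write $\A_f$ and $\A_{E,f}$ for the finite ad\`eles of $\Q$ and of $E$.
\item For a free $\Z$-module $N$ of finite rank we put $\widehat{N}:=N\otimes\widehat{\Z}$. Then $N\otimes\A_f=N_\Q+\widehat{N}$ and $N_\Q\cap\widehat{N}=N$.
\item $U$ is the torus given by $a\overline{a}=1$, so that $U(\Q)\subset E^\times$ and $U(\A_f)\subset\A_{E,f}^\times$.
\item From now on $X/\C$ is a fixed K3 surface with CM by $E$.
\end{itemize}

\section{Preliminaries}

In this section we state the known results that enter the proof.

\subsection{K3 surfaces and lattices}
For a complex K3 surface $Z$, let $H(Z)$ be the unimodular lattice $\mathrm{H}^2_B(Z,\Z(1))$. It contains $\NS(Z)=\Pic(Z)$ as its group of Hodge classes, and $T(Z)=\NS(Z)^\perp$. We abbreviate $H:=H(X)$ and $T:=T(X)$. The adjoint of $e\in E$ for the intersection form is $\overline{e}$ (see \cite{Zar}), so the group of Hodge isometries of $T_\Q$ is $U(\Q)$.

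The completion $\widehat{H}(Z)$ is the \'etale cohomology group $\mathrm{H}^2(Z,\widehat{\Z}(1))$. Hence an isomorphism of schemes $g\colon Z'\to Z$ between complex K3 surfaces, $\C$-linear or not, induces an isometry $g^*\colon\widehat{H}(Z)\to\widehat{H}(Z')$ extending the pull-back of line bundles. This isometry respects the N\'eron--Severi groups, the ample classes and the completed transcendental lattices. In particular, every automorphism of the scheme $X$ acts on $\NS(X)$ and on $T_\Q/T=\widehat{T}\otimes\Q/\Z$.

\begin{thm}[Global Torelli theorem, {\cite[Chapter 7, Theorem 5.3 and Chapter 15, Proposition 2.1]{Huy}}]\label{torelli}
The map $f\mapsto f^*$ is a bijection from the set of $\C$-isomorphisms $Z'\to Z$ to the set of Hodge isometries $H(Z)\xrightarrow{\sim}H(Z')$ that take some ample class to an ample class.
\end{thm}

\subsection{Main theorem of complex multiplication}
Since $E$ is totally imaginary, the Artin map is a surjection $\art\colon\A_{E,f}^\times\to\Gal(E^{\ab}/E)$. For $\tau\in\Aut(\C)$, let $X^\tau$ be the base change of $X$ along $\tau$ and let $\pi_\tau\colon X^\tau\to X$ be the projection, which is an isomorphism of schemes.

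\begin{thm}[Rizov \cite{Riz}; see {\cite[Theorem 4.2]{Val21}}]\label{cm}
Let $\tau\in\Aut(\C/E)$ and $s\in\A_{E,f}^\times$ satisfy $\art(s)=\tau|_{E^{\ab}}$. There is a Hodge isometry $\eta\colon T_\Q\xrightarrow{\sim}T(X^\tau)_\Q$ such that
$$\pi_\tau^*=\eta\circ(s/\overline{s})\quad\text{on } T\otimes\A_f.$$
\end{thm}

We normalise $\art$ as in \cite{Val21}. The opposite convention replaces $s$ by $s^{-1}$, and does not change the fields defined next.

\subsection{K3 class fields}\label{class fields}
For a non-zero ideal $I\subset\Oo_X$, put
$$U_I:=U(\A_f)\cap(1+\widehat{I}),\qquad
S_I:=\{s\in\A_{E,f}^\times\colon s/\overline{s}\in U(\Q)\,U_I\}.$$
An element $a\in U_I$ has norm one, so it is a unit of $\widehat{\Oo}_X$, and $a^{-1}-1=-a^{-1}(a-1)\in\widehat{I}$. Thus $U_I$ is an open subgroup of $U(\A_f)$, and $S_I$ is an open subgroup of $\A_{E,f}^\times$ containing $E^\times$. By definition $F_I(E)$ is the class field of $S_I$, that is, the finite Abelian extension of $E$ such that
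\begin{equation}\label{cft}
\art(s)\text{ fixes }F_I(E)\iff U(\Q)\,(s/\overline{s})\cap U_I\neq\emptyset.
\end{equation}
When $\Oo_X=\Oo_E$, this is the definition given in \cite{Val21,Val23}.

\subsection{Weil descent}
An automorphism $g$ of the scheme $X$ \emph{lifts} $\tau\in\Aut(\C)$ if $g^*$ acts as $\tau$ on the field $\C$ of global regular functions. If $g$ lifts $\sigma$ and $h$ lifts $\tau$, then $h\circ g$ lifts $\sigma\tau$.

A \emph{model} of $X$ over $L\subset\C$ is a K3 surface $Y/L$ with a chosen $\C$-isomorphism $Y_\C\cong X$. It provides the lift $\tau_Y:=\id_Y\times\Spec\tau$ of each $\tau\in\Aut(\C/L)$. The action $\tau\mapsto\tau_Y^*$ on $\widehat{H}$ factors through $G_L$, and is the usual Galois action on the cohomology of $Y_{\overline{L}}$.

\begin{thm}\label{weil}
\leavevmode
\begin{enumerate}
\item Let $K$ be a number field, and let $g_\tau$ be a lift of $\tau$ for each $\tau\in\Aut(\C/K)$, with $g_{\sigma\tau}=g_\tau\circ g_\sigma$. Suppose that some model $Y$ over a finitely generated extension $L$ of $K$ satisfies $\tau_Y=g_\tau$ for all $\tau\in\Aut(\C/L)$. Then some model $X_0$ over $K$ satisfies $\tau_{X_0}=g_\tau$ for all $\tau\in\Aut(\C/K)$.
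\item Let $Y$ and $Y'$ be models over a field $L\subset\C$ with $\tau_Y=\tau_{Y'}$ for all $\tau\in\Aut(\C/L)$. Then the isomorphism $Y_\C\cong X\cong Y'_\C$ is defined over $L$.
\end{enumerate}
\end{thm}

Both statements hold for any quasi-projective variety. The first is Weil's theorem \cite{Wei} in the form of \cite[Theorem 1.1]{Mil99}, where it is written in terms of the isomorphisms $g_\tau^{-1}\circ\pi_\tau\colon X^\tau\to X$. The second is \cite[Proposition 13.1]{Mil05}.

\begin{rmk}\label{reflex}
If a model $Y/L$ has CM over $L$, then $E\subset L$. This is proved in \cite[Section 2]{Val21}, and it is the form in which the hypothesis is used both here and in \cite{Val23}. We recall the reason. By \cite{Bus}, each $e\in E$ is the class of an algebraic cycle with rational coefficients on $X\times X$. This cycle and its conjugate under $\tau\in\Aut(\C/L)$ multiply a non-zero $2$-form defined over $L$ by $e$ and by $\tau(e)$ respectively. The two cycles are cohomologous by hypothesis, so $\tau(e)=e$.
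\end{rmk}

\section{Discriminant ideal and level structures}

In this section we determine which elements of $U(\A_f)$ act integrally on the whole cohomology of $X$. Fix a finite subgroup $B\subset T_\Q/T$, which plays the role of a level structure, and consider the non-zero ideal
$$I:=\{e\in\D_X\colon eB=0\}\subset\Oo_X.$$
For Theorem \ref{main} only the case $B=0$, $I=\D_X$ is needed. Given $a\in U(\A_f)$, we write $\id\oplus a$ for the isometry of $H\otimes\A_f$ that is the identity on $\NS(X)$ and multiplication by $a$ on $T\otimes\A_f$.

\begin{lemma}\label{lattice}
The isometry $\id\oplus a$ maps $\widehat{H}$ onto itself and fixes every element of $B$ if and only if $a\in U_I$.
\end{lemma}

\begin{proof}
Let $p\colon H\to T_\Q$ be the orthogonal projection. Its image is $T^\vee$, because $H$ is unimodular and $T$ is primitive. For $h\in H$ we have
\begin{equation}\label{projection}
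(\id\oplus a)(h)=h+(a-1)\,p(h).
\end{equation}
So $\id\oplus a$ maps $\widehat{H}$ into itself if and only if $(a-1)T^\vee\subset\widehat{T}$. In that case it maps $\widehat{H}$ onto itself, since the determinant of an isometry has square $1$. Hence the two conditions in the lemma together say that $(a-1)M\subset\widehat{T}$, where $M\subset T_\Q$ is the sum of $T^\vee$ and the preimage of $B$.

Now $I=\{e\in E\colon eM\subset T\}$. Write $a-1=e+i$ with $e\in E$ and $i\in\widehat{I}$. As $iM\subset\widehat{T}$, the condition becomes $eM\subset T_\Q\cap\widehat{T}=T$. This means that $e\in I$, or equivalently that $a-1\in\widehat{I}$.
\end{proof}

\section{Descending K3 surfaces}

We keep $B$ and $I$ as in the previous section. Let $\Gamma$ be the group of automorphisms of the $E$-scheme $X$ that fix every element of $\NS(X)$ and of $B$.

\begin{defi}
A model $Y$ of $X$ over a field $L$, with $E\subset L\subset\C$, is \emph{admissible} if $G_L$ fixes every element of $\NS(X)$ and of $B$. Equivalently, $\tau_Y\in\Gamma$ for all $\tau\in\Aut(\C/L)$.
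\end{defi}

The general form of Theorem \ref{main} reads as follows.

\begin{thm}\label{descent}
Assume that $\mu(E)\cap(1+I)=\{1\}$, and put $K:=F_I(E)$.
\begin{enumerate}
\item The surface $X$ has an admissible model $X_B$ over $K$.
\item If $Y$ is an admissible model over $L$, then $K\subset L$ and the isomorphism $Y_\C\cong X\cong(X_B)_\C$ is defined over $L$.
\item If $\tau\in G_K$ and $\art(s)=\tau|_{E^{\ab}}$, then in the Galois representation of $X_B$ the element $\tau$ acts on $\widehat{T}$ as multiplication by the only element of $U(\Q)\,(s/\overline{s})\cap U_I$.
\end{enumerate}
\end{thm}

\begin{rmk}
Suppose that $X$ is principal, and let $J\subset\D_X$ be a non-zero ideal. The $J$-torsion subgroup $B=T[J]=J^{-1}T/T$ is isomorphic to $\Oo_E/J$, so $I=J$. With this choice, (1) and (2) give \cite[Theorem 4.1]{Val23}. For any $X$, principal or not, the hypothesis of the theorem holds for $B=\frac13T/T$, since an automorphism of $T$ of finite order that is trivial modulo $3$ is the identity.
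\end{rmk}

The proof rests on the following count.

\begin{prop}\label{lifts}
Let $\tau\in\Aut(\C/E)$ and $s\in\A_{E,f}^\times$ satisfy $\art(s)=\tau|_{E^{\ab}}$. Then $g\mapsto g^*|_{\widehat{T}}$ is a bijection
$$\{g\in\Gamma\colon g\text{ lifts }\tau\}\xrightarrow{\ \sim\ }U(\Q)\,(s/\overline{s})\cap U_I.$$
\end{prop}

\begin{proof}
Put $\pi:=\pi_\tau$. The lifts of $\tau$ are the maps $g=\pi\circ f$, where $f\colon X\to X^\tau$ is a $\C$-isomorphism. Since $g^*=f^*\circ\pi^*$, such a lift is trivial on $\NS(X)$ exactly when $f^*$ is inverse to $\pi^*$ on the N\'eron--Severi groups.

Let $\eta$ be as in Theorem \ref{cm}. The Hodge isometries $H(X^\tau)_\Q\to H_\Q$ that are inverse to $\pi^*$ on the N\'eron--Severi groups are the maps
\begin{equation}\label{phi}
\phi_u:=(\pi^*|_{\NS(X)})^{-1}\oplus u\,\eta^{-1},\qquad u\in U(\Q).
\end{equation}
Each of them takes ample classes to ample classes, and Theorem \ref{cm} gives
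$$\phi_u\circ\pi^*=\id\oplus(us/\overline{s}).$$
By Theorem \ref{torelli}, $\phi_u$ is of the form $f^*$ if and only if it maps $H(X^\tau)$ onto $H$, and then $f$ is unique. This condition can be tested after completion. As $\widehat{H}(X^\tau)=\pi^*\widehat{H}$, it says that $\id\oplus(us/\overline{s})$ maps $\widehat{H}$ onto itself.

Thus $g\mapsto g^*$ is a bijection from the lifts of $\tau$ that are trivial on $\NS(X)$ to the isometries $\id\oplus a$, with $a\in U(\Q)\,(s/\overline{s})$, that map $\widehat{H}$ onto itself. By Lemma \ref{lattice}, the lifts that also fix every element of $B$ correspond to the elements $a$ lying in $U_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
An element of $U(\Q)\cap U_I$ lies in $1+I$. It is an algebraic integer all of whose conjugates have absolute value $1$, hence a root of unity, hence equal to $1$ by hypothesis. So a coset of $U(\Q)$ meets $U_I$ at most once. From Proposition \ref{lifts} and \eqref{cft} we conclude:
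\begin{equation}\label{key}
\parbox{0.8\linewidth}{\emph{an element $\tau\in\Aut(\C/E)$ has a lift in $\Gamma$ if and only if it fixes $K$, and in that case the lift $g_\tau\in\Gamma$ is unique.}}
\end{equation}
In particular $g_{\sigma\tau}=g_\tau\circ g_\sigma$, since both sides belong to $\Gamma$ and lift $\sigma\tau$.

If $Y/L$ is an admissible model, every $\tau\in\Aut(\C/L)$ has the lift $\tau_Y\in\Gamma$. By \eqref{key}, therefore,
\begin{equation}\label{same}
K\subset L\qquad\text{and}\qquad\tau_Y=g_\tau\ \text{ for all }\tau\in\Aut(\C/L).
\end{equation}

There is an admissible model over a finitely generated field. Indeed, like any projective variety, $X$ has a model over a finitely generated extension $L$ of $E$. Each element of $\NS(X)$ or of $B$ has an open stabiliser in $G_L$, and both groups are finitely generated, so the model becomes admissible over a finite extension of $L$.

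By \eqref{same}, this model satisfies the hypothesis of Theorem \ref{weil}(1). We obtain a model $X_B$ over $K$ with $\tau_{X_B}=g_\tau\in\Gamma$ for all $\tau\in\Aut(\C/K)$, which proves (1). Part (2) follows from \eqref{same} and Theorem \ref{weil}(2), applied to $Y$ and $(X_B)_L$. Part (3) is the description of $g_\tau^*|_{\widehat{T}}$ in Proposition \ref{lifts}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B=0$. Then $I=\D_X$, and the hypothesis of Theorem \ref{descent} says that $X$ has big discriminant. Put $X^{\can}:=X_B$. The group $G_K$ acts trivially on $\NS(X)$, and by Theorem \ref{descent}(3) its action on $T\otimes\A_f$ commutes with $E$, so $X^{\can}$ has CM over $K$. If $Y/L$ is as in (2), then $E\subset L$ by Remark \ref{reflex}. Hence $Y$ is admissible for any choice of isomorphism $Y_\C\cong X$, and Theorem \ref{descent}(2) gives $K\subset L$ and $Y\cong X^{\can}_L$. Uniqueness is the case $L=K$.
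\end{proof}

\begin{thebibliography}{Mil05}

\bibitem[Bus19]{Bus}
N.~Buskin, \emph{Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. \textbf{755} (2019), 127--150.

\bibitem[Huy16]{Huy}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Studies in Advanced Mathematics 158, Cambridge University Press, 2016.

\bibitem[Mil99]{Mil99}
J.~S. Milne, \emph{Descent for Shimura varieties}, Michigan Math. J. \textbf{46} (1999), 203--208; arXiv:alg-geom/9712031.

\bibitem[Mil05]{Mil05}
J.~S. Milne, \emph{Introduction to Shimura varieties}, in: Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 265--378.

\bibitem[Riz05]{Riz}
J.~Rizov, \emph{Complex multiplication for K3 surfaces}, arXiv:math/0508018. See also \emph{Kuga--Satake abelian varieties of K3 surfaces in mixed characteristic}, J. Reine Angew. Math. \textbf{648} (2010), 13--67.

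\bibitem[Tae17]{Tae}
L.~Taelman, \emph{Complex multiplication and Shimura stacks}, arXiv:1707.01236.

\bibitem[Val21]{Val21}
D.~Valloni, \emph{Complex multiplication and Brauer groups of K3 surfaces}, Adv. Math. \textbf{385} (2021), 107772. Numbering as in arXiv:1804.08763.

\bibitem[Val23]{Val23}
D.~Valloni, \emph{Fields of definition of K3 surfaces with complex multiplication}, J. Number Theory \textbf{242} (2023). Numbering as in arXiv:1907.01336.

\bibitem[Wei56]{Wei}
A.~Weil, \emph{The field of definition of a variety}, Amer. J. Math. \textbf{78} (1956), 509--524.

\bibitem[Zar83]{Zar}
Yu.~G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. \textbf{341} (1983), 193--220.

\end{thebibliography}

\end{document}
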